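\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz-cd}

\usepackage{amsthm}\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{clly}[defi]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{HOMOLOGICAL FACTORS OF SELF-COVERINGS HAVE PARABOLIC ORBIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a branched covering of the sphere of degree at least two is a factor of a continuous map of $T^2$, through any continuous map of nonzero degree, then it is a Thurston map with parabolic orbifold. The torus can be replaced by any closed manifold, provided that the map upstairs is homotopic to a covering and the semiconjugacy is nonzero on second homology. Up to Thurston equivalence, every map with parabolic orbifold arises in this way.
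\end{abstract}
\maketitle

\section{Introduction}

Let $f:S^2\to S^2$ be an orientation preserving branched covering of degree $d\geq 2$, and write $\deg(f,x)$ for its local degree at $x$. The \textit{postcritical set} $P_f$ is the union of the forward orbits of the critical values. When $P_f$ is finite, $f$ is called a \textit{Thurston map}. Its \textit{orbifold} is then $\mathcal O_f=(S^2,\nu_f)$, where
\[ \nu_f(v)=\lcm\big\{\deg(f^m,y):\ m\geq 1,\ f^m(y)=v\big\}\in\{1,2,\ldots,\infty\}. \]
The Euler characteristic
\[ \chi(\mathcal O_f)=2-\sum_{v\in P_f}\left(1-\frac1{\nu_f(v)}\right) \]
is never positive (\cite{BM}, Proposition 2.12). The orbifold is \textit{parabolic} when it vanishes and \textit{hyperbolic} otherwise.

The map $f$ is a \textit{quotient of a torus endomorphism} (QOTE) if $f\pi=\pi F$ for a covering $F:T^2\to T^2$ and a branched covering $\pi:T^2\to S^2$. Bonk and Meyer asked in \cite{BM} whether this forces the orbifold to be parabolic, and proved it for expanding maps in \cite{BM2}. Llavayol and Xavier \cite{LX} proved it for every QOTE. Pakovich \cite{P1} has since given another proof, in the form that $\pi$ and $f$ are orbifold coverings, and has also described the semiconjugacies between branched coverings of the sphere.

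In all these works $\pi$ is a branched covering between surfaces, and the proofs rely on its finite fibers and local degrees. Semiconjugacies in topological dynamics, however, are usually just continuous: they may fold, collapse continua, or lower the dimension. For such a $\pi$ it is not even clear that $P_f$ should be finite. Our aim is to show that a homological condition on $\pi$ is all that is needed, and that the torus plays no special role.

Let $F:M\to M$ be a continuous map. We call $f$ a \textit{homological factor} of $F$ if there is a continuous map $\pi:M\to S^2$ such that $f\pi=\pi F$ and $\pi_*:H_2(M;\Q)\to H_2(S^2;\Q)$ is not zero. If $M$ is a closed oriented surface, the last condition just says that $\deg\pi\neq0$.

Our main result is:

\begin{teo}\label{main}
Let $M$ be a closed connected manifold of any dimension, and let $F:M\to M$ be a continuous map homotopic to a covering. If an orientation preserving branched covering $f:S^2\to S^2$ of degree at least two is a homological factor of $F$, then $f$ is a Thurston map and its orbifold is parabolic.
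\end{teo}

\begin{clly}\label{tori}
The same conclusion holds if $f$ is a homological factor of an arbitrary continuous self-map of $T^2$, or of a continuous self-map of $T^n$, $n\geq3$, of nonzero degree.
\end{clly}

The theorem of \cite{LX} is the case in which $M=T^2$, $F$ is a covering and $\pi$ is a branched covering. The class of maps $f$ we obtain is strictly larger, as it includes the power and Chebyshev maps. In fact, up to Thurston equivalence it consists of all the maps with parabolic orbifold (Theorem \ref{char}).

The hypotheses cannot be dropped. It is not enough to ask that $\pi$ be onto, even if $F$ is a linear covering of $T^2$. For every $n\geq 3$, Corollary \ref{tori} fails for maps of degree zero. Both examples are in Section \ref{ex}. Finally, on a general manifold it is not enough to ask that $\deg F\neq0$, as one sees by taking $F=f$ and $\pi=\id$.

The proof rests on the notion of essential piece (Definition \ref{piece}). We show that the number of essential pieces is bounded (Corollary \ref{stable}), and use this to lift $\pi$ to the Galois closures of the iterates of $f$ (Lemma \ref{galois}).

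\section{Notations and idea of proof}

Except in Sections \ref{ex} and \ref{last}, $f$, $M$, $F$ and $\pi$ are as in Theorem \ref{main}. We put $d=\deg f$ and $n=\dim M$, and fix a covering $A:M\to M$ homotopic to $F$.

We may assume that $M$ is oriented. Otherwise $A$, being a local homeomorphism, lifts to a self-covering of the orientation double cover of $M$. The homotopy from $A$ to $F$ lifts too, and the projection of the double cover is onto in rational homology.

We will use the degree of proper maps $\phi:U\to W$ between oriented manifolds of the same dimension, where $W$ is connected but $U$ need not be (see \cite{E}). It is the sum of the degrees on the components of $U$, finitely many of which are nonzero. It is multiplicative, it vanishes if $\phi$ is not onto, and it can be computed over any nonempty connected open subset of $W$. We also need the following fact.

\begin{itemize}
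\item[(D)] If $\deg\phi\neq 0$ and $\phi$ lifts to a connected covering $W'\to W$, then the number of sheets of $W'$ is finite and divides $\deg\phi$.
\end{itemize}

Indeed, the lift is proper, and each sheet over a small ball of $W$ contributes the degree of the lift to $\deg\phi$. In particular, if $U$ is connected and $\deg\phi=1$, then $\phi$ is onto on fundamental groups.

A \textit{singular surface} is a continuous map $\sigma:\Sigma\to M$, where $\Sigma$ is a closed connected oriented surface of positive genus. The classes $\sigma_*[\Sigma]$ span $H_2(M;\Q)$. For $\omega\in H^2(M;\Q)$ we write $\omega(\sigma)=\langle\omega,\sigma_*[\Sigma]\rangle$. Kneser's inequality \cite{K} states:

\begin{itemize}
\item[(K)] If $\Sigma$ and $Z$ are closed connected oriented surfaces of positive genus and $\phi:\Sigma\to Z$ is continuous, then $|\deg\phi|\,|\chi(Z)|\leq|\chi(\Sigma)|$.
\end{itemize}

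For $m\geq1$, let $z_m:Z_m\to S^2$ be the \textit{Galois closure} of $f^m$. This is the branched covering by a closed connected surface which, away from the critical values of $f^m$, corresponds to the kernel of the monodromy action on a fiber of $f^m$. The following criterion comes from the standard formula for the genus of a Galois closure; see \cite{P2} for its use with rational maps.

\begin{lemma}\label{crit}
If $Z_m$ has genus at most one for every $m\geq 1$, then $f$ is a Thurston map with parabolic orbifold.
\end{lemma}

\begin{proof}
The local degree of $z_m$ at any point over $v$ is the order of the monodromy around $v$, which is $\nu_m(v)=\lcm\{\deg(f^m,y):f^m(y)=v\}$. By the Riemann--Hurwitz formula,
\[ 2-\sum_{v\in S^2}\left(1-\frac1{\nu_m(v)}\right)=\frac{\chi(Z_m)}{\deg z_m}\geq0. \]
Each critical value of $f^m$ contributes at least $1/2$ to the sum, so there are at most four of them. The sets of critical values increase with $m$ and their union is $P_f$, so $P_f$ is finite. Also, $\nu_m(v)$ divides $\nu_{m+1}(v)$, and hence $\nu_m(v)\to\nu_f(v)$. In the limit we get $\chi(\mathcal O_f)\geq0$, and therefore $\chi(\mathcal O_f)=0$.
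\end{proof}

Here is the idea of the proof. We want to use covering space theory for $f^k$, so we remove from $S^2$ a finite set $V$ containing its critical values. The set $\pi^{-1}(V)$ can be wild, and may cut $M$ into infinitely many pieces. However, the number of pieces that carry part of the class $\pi^*[S^2]$ is bounded independently of $V$. A counting argument then shows that, over these pieces, $F^k$ has the same image on fundamental groups as the covering $A^k$ (Lemma \ref{lift}). This takes the place of the transversality of \cite{LX}.

It follows that, after passing to a finite cover of $M$, the restriction of $\pi$ to such a piece lifts to $Z_m$. If $Z_m$ had genus at least two, (K) would bound the class of the piece on all singular surfaces of a given genus. This is impossible, because composing a surface with $F$ preserves its genus and multiplies degrees by $d$.

\section{Essential pieces and lifts of $\pi$}

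Let $V\subset S^2$ be finite, and let $\mu_V\in H^2_c(S^2\setminus V;\Q)$ be the orientation class in cohomology with compact supports.

\begin{defi}\label{piece}
A \textit{piece over $V$} is a component $\Omega$ of $M\setminus\pi^{-1}(V)$. The map $\pi:\Omega\to S^2\setminus V$ is proper, so it pulls $\mu_V$ back to a class $\alpha_\Omega\in H^2_c(\Omega;\Q)$. The \textit{class of the piece} is the extension by zero $\omega_\Omega\in H^2(M;\Q)$ of $\alpha_\Omega$. The piece is \textit{essential} if $\omega_\Omega\neq0$.
\end{defi}

In other words, for every singular surface $\sigma$,
\begin{equation}\label{eval}
\omega_\Omega(\sigma)=\deg\big(\pi\sigma:\sigma^{-1}(\Omega)\to S^2\setminus V\big)\in\Z.
\end{equation}
A compact subset of $M\setminus\pi^{-1}(V)$ meets finitely many pieces, so finitely many pieces over $V$ are essential. Their classes add up to $\pi^*[S^2]\neq0$, so there is at least one. Likewise, if $V\subset V'$, the class of a piece over $V$ is the sum of the classes of the pieces over $V'$ that it contains.

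The next lemma is in the spirit of Moore's theorem on disjoint triods in the plane \cite{Mo}.

\begin{lemma}\label{tripod}
Let $\Sigma$ be a closed connected oriented surface and let $u:\Sigma\to S^2$ be continuous. There is a number $N(u)$ such that, for every finite $V\subset S^2$, at most $N(u)$ components of $\Sigma\setminus u^{-1}(V)$ are mapped to $S^2\setminus V$ with nonzero degree.
\end{lemma}

\begin{proof}
Fix disjoint round closed discs $D_1,D_2,D_3\subset S^2$ with centers $a_1,a_2,a_3$. Choose compact subsurfaces $K_i\subset u^{-1}(D_i)$, not necessarily connected, that contain $u^{-1}(a_i)$ in their interior. By compactness, $K_i$ contains the preimage of a neighbourhood of $a_i$. Let $k_i$ be the number of components of $K_i$ and put $K=K_1\cup K_2\cup K_3$. None of these choices depends on $V$.

Let $U$ be a component of $\Sigma\setminus u^{-1}(V)$ of nonzero degree, and put
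\[ Q=S^2\setminus(V\cup D_1\cup D_2\cup D_3). \]
The set $u^{-1}(Q)$ misses $K$. So, for each component $U'$ of $U\setminus K$, the set $U'\cap u^{-1}(Q)$ is open and closed in $u^{-1}(Q)$, and is mapped properly to $Q$. The degrees of these maps add up to the degree of $U$. Choose $U'$ for which the degree is not zero.

We claim that the closure of $U'$ in $U$ meets each $K_i$. Suppose that it misses $K_1$, say, and put $Q_1=S^2\setminus(V\cup D_2\cup D_3)$. Then $U'\cap u^{-1}(Q_1)$ is open and closed in $u^{-1}(Q_1)$, so it is mapped properly to the connected set $Q_1$. The degree can be computed over $Q$, so it is not zero, and $u(U')\supset Q_1$. But $U'$ is disjoint from $K_1$, so $u(U')$ omits a neighbourhood of $a_1$. This contradiction proves the claim.

At a point of $U\cap K_i$ in the closure of $U'$, a small half disc on the outer side of $\partial K_i$ lies in $U'$. As $U'$ is connected, we can find an embedded tripod $Y_U\subset U$ that has one endpoint on each $\partial K_i$ and lies otherwise in $U'$. Tripods of different components $U$ are disjoint.

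Suppose that $r$ of the tripods end on the same three components of $K$. Inside each of these three components, join the $r$ endpoints to an interior point by an embedded star. This embeds the complete bipartite graph $K_{3,r}$ in $\Sigma$. It has $r+3$ vertices, $3r$ edges and no cycle of length less than four. If $g$ is the genus of $\Sigma$, Euler's formula gives $3r\leq2(r+3)-4+4g$, that is, $r\leq4g+2$. So we can take $N(u)=(4g+2)k_1k_2k_3$.
\end{proof}

\begin{clly}\label{stable}
There are a finite set $V_0\subset S^2$, integers $N,I\geq1$ and nonzero classes $\omega_1,\ldots,\omega_N\in H^2(M;\Q)$ such that, for every finite $V\supset V_0$:
\begin{itemize}
\item[(a)] there are exactly $N$ essential pieces over $V$, and their classes are $\omega_1,\ldots,\omega_N$;
\item[(b)] if $\Omega$ is one of them, $\pi_*\pi_1(\Omega)$ has index at most $I$ in $\pi_1(S^2\setminus V)$.
\end{itemize}
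\end{clly}

\begin{proof}
Fix a finite family $\mathcal S$ of singular surfaces spanning $H_2(M;\Q)$. If $\Omega$ is an essential piece over a finite set $V$, then $\omega_\Omega(\sigma)\neq0$ for some $\sigma:\Sigma\to M$ in $\mathcal S$. By \eqref{eval}, $\sigma^{-1}(\Omega)$ contains a component of $\Sigma\setminus(\pi\sigma)^{-1}(V)$ of nonzero degree. Hence there are at most $\sum_{\sigma\in\mathcal S}N(\pi\sigma)$ essential pieces over $V$.

Choose $V_0$ for which the number $N$ of essential pieces is largest, and let $\omega_1,\ldots,\omega_N$ be their classes. If $V\supset V_0$, each of these pieces contains an essential piece over $V$. By maximality it contains exactly one, which must have the same class, and there are no other essential pieces over $V$. This is (a).

For (b), let $I$ be the largest of the numbers $|\omega_j(\sigma)|$ with $1\leq j\leq N$ and $\sigma\in\mathcal S$. Take $\sigma\in\mathcal S$ with $\omega_\Omega(\sigma)\neq0$. The map in \eqref{eval} lifts to the covering of $S^2\setminus V$ associated to $\pi_*\pi_1(\Omega)$. By (D), this covering has at most $I$ sheets.
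\end{proof}

We keep $\mathcal S$, $V_0$, $N$, $I$ and the $\omega_j$ fixed from now on. For $k\geq1$, let $V_k$ be the union of $V_0$, $f^k(V_0)$ and the set of critical values of $f^k$, and put $V_k'=f^{-k}(V_k)$. Then both $V_k$ and $V'_k$ contain $V_0$, and $f^k:S^2\setminus V'_k\to S^2\setminus V_k$ is a covering.

\begin{lemma}\label{lift}
Let $k\geq 1$ and let $\Omega$ be an essential piece over $V_k$. Then:
\begin{itemize}
\item[(a)] $(F^k)^*\omega_\Omega=d^k\omega_j$ for some $j\in\{1,\ldots,N\}$;
\item[(b)] there is a continuous map $\lambda:A^{-k}(\Omega)\to S^2\setminus V_k'$ such that $f^k\lambda=\pi A^k$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $F^{-k}(\pi^{-1}(V_k))=\pi^{-1}(V_k')$, the set $F^{-k}(\Omega)$ is a union of pieces over $V'_k$. For each such piece $\Omega'$, the map $F^k:\Omega'\to\Omega$ is proper. Call its degree $e(\Omega')$. From $\pi F^k=f^k\pi$ we get $(F^k)^*\alpha_\Omega=d^k\alpha_{\Omega'}$ on $\Omega'$, and so
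\begin{equation}\label{pull}
(F^k)^*\omega_\Omega=d^k\sum_{\Omega'\subset F^{-k}(\Omega)}\omega_{\Omega'}.
\end{equation}

We claim that $\Omega'$ is essential whenever $e(\Omega')\neq0$. By Poincar\'e duality there is $\beta\in H^{n-2}(M;\Q)$ with $\int_M\omega_\Omega\smile\beta\neq0$, where the integral denotes evaluation on the fundamental class. The claim follows from
\[\begin{split}
d^k\int_M\omega_{\Omega'}\smile (F^k)^*\beta&=\int_{\Omega'}(F^k)^*(\alpha_\Omega\smile\beta|_\Omega)\\
&=e(\Omega')\int_\Omega\alpha_\Omega\smile\beta|_\Omega=e(\Omega')\int_M\omega_\Omega\smile\beta.
\end{split}\]

Now lift a homotopy from $A^k$ to $F^k$ through the covering $A^k$, starting at the identity. This gives a map $G:M\to M$ of degree one with $F^k=A^kG$. Let $W$ be a component of $A^{-k}(\Omega)$. Then $G^{-1}(W)$ is a union of pieces over $V_k'$, and the degrees with which $G$ maps them to $W$ add up to one. So one of these degrees is not zero. As $A^k:W\to\Omega$ is a finite covering, the corresponding piece has $e(\Omega')\neq0$, and it is essential.

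Thus $F^{-k}(\Omega)$ contains at least one essential piece for each component of $A^{-k}(\Omega)$. This holds for each of the $N$ essential pieces over $V_k$. Their preimages are disjoint, and there are only $N$ essential pieces over $V'_k$. We conclude that $A^{-k}(\Omega)$ is connected and that $F^{-k}(\Omega)$ contains exactly one essential piece $\Omega'$. Together with \eqref{pull}, this proves (a).

By the claim, all the other pieces in $F^{-k}(\Omega)$ have degree zero. So $G:\Omega'\to A^{-k}(\Omega)$ has degree one, and it is onto on fundamental groups. With compatible base points,
\[ (\pi A^k)_*\pi_1(A^{-k}(\Omega))=(\pi F^k)_*\pi_1(\Omega')=(f^k\pi)_*\pi_1(\Omega')\subset f^k_*\pi_1(S^2\setminus V'_k). \]
The lifting criterion now gives (b).
\end{proof}

\section{Examples}\label{ex}

We pause to show that Theorem \ref{main} applies to maps that are not QOTEs, and that its hypotheses are needed. The proof resumes in Section \ref{par} and makes no use of these examples.

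\subsection*{Power and Chebyshev maps}
Write $T^2=S^1\times(\R\cup\{\infty\})$, where $S^1\subset\C$ is the unit circle. For an integer $q$ with $|q|\geq2$ and a sign $\varepsilon=\pm1$, put
\[ \pi(u,r)=|r|\,u^{\sgn r},\qquad F(u,r)=\big(\varepsilon u^q,\ \sgn(r)\,|r|^q\big), \]
extended by continuity to $r=0,\infty$. Then $F$ is a covering of degree $|q|$, and $\pi F=f\pi$ for $f(z)=\varepsilon z^q$. The map $\pi$ collapses two circles, and sends each of the two complementary annuli homeomorphically onto $\C\setminus\{0\}$. It is invariant under the orientation preserving involution $(u,r)\mapsto(\bar u,-r)$, which exchanges the annuli. So $|\deg\pi|=2$, and $f$ is a homological factor of $F$.

Let $J(z)=z+1/z$. For $q\geq2$, the Chebyshev polynomial $C_q$ is defined by $C_q(J(z))=J(z^q)$. Since $\varepsilon C_q(J(z))=J(\varepsilon z^q)$, the map $\varepsilon C_q$ is also a homological factor of $F$, by means of $J\pi$. All these maps have periodic critical points, so none of them is a QOTE (\cite{BM}, Lemma 3.12).

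\subsection*{A surjective semiconjugacy is not enough}
Let $\xi$ be a primitive cube root of unity and let $g(z)=1+(\xi-1)/z^3$. Its critical points are $0$ and $\infty$, and $0\mapsto\infty\mapsto1\mapsto\xi\mapsto\xi$. So $\nu_g$ takes the values $3,9,9$ on $P_g$. The orbifold is hyperbolic, and it is the same for all the iterates of $g$.

A rational Thurston map without periodic critical points is expanding (\cite{BM}, Proposition 2.3). Meyer \cite{Me} proved that for every sufficiently high iterate $f$ of an expanding Thurston map there is a continuous surjection $\gamma:S^1\to S^2$ with $f(\gamma(u))=\gamma(u^{\deg f})$. Apply this to $g$, and put $F(u,w)=(u^{\deg f},w)$ and $\pi(u,w)=\gamma(u)$. Then $F$ is a linear covering of $T^2$, $\pi$ is onto and $f\pi=\pi F$, but $\mathcal O_f$ is hyperbolic.

\subsection*{Maps of degree zero on $T^n$, $n\geq3$}
Let $T^2=\R^2/\Z^2$ and let $\wp:T^2\to S^2$ be the quotient by $x\mapsto-x$. Its critical values are
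\[ v_0=\wp(0,0),\quad v_1=\wp(\tfrac12,0),\quad v_2=\wp(0,\tfrac12),\quad v_3=\wp(\tfrac12,\tfrac12). \]
Take an odd covering $\psi:\R/\Z\to\R/\Z$ of degree four that is the identity near $0$. The map $F_0(x_1,x_2)=(\psi(x_1),x_2)$ induces a QOTE $f_0$ with $f_0\wp=\wp F_0$. Its critical values are the four points $v_i$. It fixes $v_2$, it is the identity near $v_0$, and it sends $v_1$ to $v_0$ and $v_3$ to $v_2$. Moreover $f_0^{-1}(v_0)=\{v_0,v_1,c\}$, and $c$ is the only critical point among these three.

Choose a small closed disc $D$ around $v_0$ on which $f_0$ is the identity, so that $f_0^{-1}(D)$ is the union of three disjoint discs $D$, $D'\ni v_1$ and $D''\ni c$. Let $h_t$, $t\in[0,1]$, be an isotopy supported in the interior of $D$, with $h_0=\id$ and $h_1(v_0)\neq v_0$. Define $f=h_1f_0$ on $D''$ and $f=f_0$ elsewhere. Then $f$ is a Thurston map with
\[ P_f=\{v_0,\,v_1,\,v_2,\,v_3,\,h_1(v_0)\}. \]
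As $P_f$ has five points, the orbifold of $f$ is hyperbolic.

Take a continuous function $\tau:S^2\times[0,1]\to[0,1]$ such that $\tau(w,t)$ equals $t$ for $w\in D$, $0$ for $w\in D'$ and $1$ for $w\in D''$. Checking on each of the three discs and on the complement of their union, we find that
\[ f(h_t(w))=h_{\tau(w,t)}(f_0(w))\qquad\text{for all } w \text{ and } t. \]
Identify $[0,1]$ with an arc in $T^{n-2}$, and let $\rho:T^{n-2}\to[0,1]$ be a retraction. On $T^n=T^2\times T^{n-2}$ define
\[ \pi(x,s)=h_{\rho(s)}(\wp(x)),\qquad F(x,s)=\big(F_0(x),\ \tau(\wp(x),\rho(s))\big). \]
The identity above gives $f\pi=\pi F$, and $\pi$ has degree two on $T^2\times\{s\}$. So $f$ is a homological factor of $F$. Here $F$ is not onto, so its degree is zero.

The restriction of $F$ to $T^2\times[0,1]$ is homotopic to the covering $F_0\times\id$. Hence Theorem \ref{main} also fails for compact manifolds with boundary.

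\section{Parabolicity}\label{par}

Lemma \ref{lift} provides one lift through $f^k$. To reach the Galois closure of $f^m$ we need all $d^m$ lifts through $f^m$ at once, and we will find them by taking $k$ much larger than $m$. This step corresponds to the descent on $\deg\pi$ in \cite{LX}; see also \cite{P3} for fiber products of a fixed rational map with the iterates of another.

\begin{lemma}\label{galois}
For every $m\geq1$ there are integers $k>l\geq0$, an essential piece $\Omega$ over $V_k$, a finite covering $p:\widehat M\to M$, a component $\widehat\Omega$ of $p^{-1}(\Omega)$ and a continuous map $\phi$ making this diagram commute:
\begin{center}\begin{tikzcd}
\widehat\Omega \arrow[d, "p"'] \arrow[r, "\phi"] & Z_m \arrow[d, "f^lz_m"] \\
\Omega \arrow[r, "\pi"'] & S^2
\end{tikzcd}\end{center}
\end{lemma}

\begin{proof}
Choose $s\geq 1$ with $(1-1/d)^s<1/I$, put $k=sm$, and let $\Omega$ be any essential piece over $V_k$. Let $p:\widehat M\to M$ be a finite connected normal covering of the form $p=A^kp'$, and let $\widehat\Omega$ be a component of $p^{-1}(\Omega)$. Take $\widehat x\in\widehat\Omega$, put $x=p(\widehat x)$ and $v=\pi(x)$, and consider the groups
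\[ \Pi=\pi_1(S^2\setminus V_k,v),\qquad H=\pi_*\pi_1(\Omega,x),\qquad \widehat H=(\pi p)_*\pi_1(\widehat\Omega,\widehat x). \]
The covering $\widehat\Omega\to\Omega$ is normal, so $\widehat H$ is normal in $H$. By Corollary \ref{stable}, $[\Pi:H]\leq I$.

For $0\leq i\leq k$, the set $V_k$ contains the critical values of $f^i$. So $\Pi$ acts transitively on $f^{-i}(v)$ by path lifting, and these actions commute with $f$. With $\lambda$ as in Lemma \ref{lift}, the map $\lambda p'$ is a lift of $\pi p|_{\widehat\Omega}$ through $f^k$. Hence $\widehat H$ fixes a point $y\in f^{-k}(v)$. By normality, it fixes every point of the $H$-orbit $O_k$ of $y$. The stabilizer $\Pi_y$ has index $d^k$ in $\Pi$, so
\begin{equation}\label{large}
\#O_k=[H:H\cap\Pi_y]=\frac{[\Pi:H\cap\Pi_y]}{[\Pi:H]}\geq\frac{d^k}{I}.
\end{equation}

Put $O_i=f^{k-i}(O_k)$. Each $O_i$ is an $H$-orbit fixed pointwise by $\widehat H$. The map $f:O_{i+1}\to O_i$ is equivariant, so all its fibers have the same cardinality $c_i\leq d$, and $\#O_k=c_0c_1\cdots c_{k-1}$. Split the indices $0,\ldots,k-1$ into $s$ blocks of $m$ consecutive ones. If every block contained an index with $c_i\leq d-1$, we would get $\#O_k\leq d^k(1-1/d)^s$, against \eqref{large}. So there is $l\leq k-m$ with $c_l=\cdots=c_{l+m-1}=d$.

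Take $w\in O_l$. Then $f^{-m}(w)\subset O_{l+m}$. As $\widehat H$ fixes $w$, there is a map $\psi:\widehat\Omega\to S^2\setminus f^{-l}(V_k)$ with $f^l\psi=\pi p$ and $\psi(\widehat x)=w$. The set $f^{-l}(V_k)$ contains the critical values of $f^m$, because $l+m\leq k$. As $\widehat H$ fixes $f^{-m}(w)$ pointwise, $\psi_*\pi_1(\widehat\Omega,\widehat x)$ lies in the kernel of the monodromy of $f^m$. Therefore $\psi=z_m\phi$ for a continuous map $\phi:\widehat\Omega\to Z_m$.
\end{proof}

The last step is an elementary form of the principle that continuous maps do not increase Gromov's seminorm on homology \cite{G}.

\begin{teo}\label{genus}
For every $m\geq1$, the surface $Z_m$ has genus at most one.
\end{teo}

\begin{proof}
Suppose that $Z=Z_m$ has genus at least two. Take the objects given by Lemma \ref{galois}, and put $\zeta=f^lz_m$ and $Z^*=Z\setminus\zeta^{-1}(V_k)$. The map $\phi:\widehat\Omega\to Z^*$ is proper, because $\zeta\phi=\pi p:\widehat\Omega\to S^2\setminus V_k$ is.

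We first turn $\phi$ into a map defined on all of $\widehat M$. Choose a closed disc $D\subset Z$ containing $\zeta^{-1}(V_k)$ in its interior. Let $\kappa:Z\to Z$ be a map that collapses $D$ to a point $o$ and restricts to an orientation preserving homeomorphism $Z\setminus D\to Z\setminus\{o\}$. By properness, $\kappa\phi$ equals $o$ outside a compact subset of $\widehat\Omega$. So it extends, by the constant $o$, to a continuous map $\Phi:\widehat M\to Z$.

Let $\sigma:\Sigma\to M$ be any singular surface. Pulling $p$ back by $\sigma$ gives a covering $\widehat\Sigma\to\Sigma$, possibly disconnected, and a map $\widehat\sigma:\widehat\Sigma\to\widehat M$ over $\sigma$. We give $\widehat\Sigma$ the induced orientation. Let $R$ be the number of sheets of $p$, and $b\geq1$ that of $\widehat\Omega\to\Omega$. Computing over $Z\setminus\{o\}$, we see that $\deg(\Phi\widehat\sigma)$ equals the degree of $\phi\widehat\sigma:\widehat\sigma^{-1}(\widehat\Omega)\to Z^*$. The covering $\widehat\sigma^{-1}(\widehat\Omega)\to\sigma^{-1}(\Omega)$ has $b$ sheets, so $\zeta\phi=\pi p$ and \eqref{eval} give
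\[ \deg(\zeta)\deg(\Phi\widehat\sigma)=b\,\omega_\Omega(\sigma). \]
Applying (K) to each component of $\widehat\Sigma$, we get $|\deg(\Phi\widehat\sigma)|\leq|\chi(\widehat\Sigma)|=R\,|\chi(\Sigma)|$. Thus
\begin{equation}\label{bound}
|\omega_\Omega(\sigma)|\leq R\deg(\zeta)\,|\chi(\Sigma)|
\end{equation}
for every singular surface, and neither $R$ nor $\zeta$ depends on $\sigma$.

Now let $t\geq1$. By Corollary \ref{stable}, $\omega_\Omega$ is also the class of an essential piece over $V_t$. So Lemma \ref{lift} gives $(F^t)^*\omega_\Omega=d^t\omega_j$ for some $j$. Choose $\sigma:\Sigma\to M$ in $\mathcal S$ such that the integer $\omega_j(\sigma)$ is not zero. Inequality \eqref{bound} for the singular surface $F^t\sigma$ yields
\[ d^t\leq d^t|\omega_j(\sigma)|=|\omega_\Omega(F^t\sigma)|\leq R\deg(\zeta)\,|\chi(\Sigma)|. \]
Since $\mathcal S$ is finite, the right hand side is bounded independently of $t$. This is a contradiction.
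\end{proof}

The results of the introduction follow at once.

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{genus} verifies the hypothesis of Lemma \ref{crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tori}]
A continuous map $F:T^n\to T^n$ is homotopic to a linear map of determinant $\deg F$, which is a covering if $\deg F\neq0$. For $n=2$ this condition is automatic, as $f\pi=\pi F$ and $\deg\pi\neq0$ give $\deg F=\deg f$.
\end{proof}

\section{Characterization of maps with parabolic orbifold}\label{last}

It is shown in \cite{LX} that, up to Thurston equivalence, the QOTEs are the maps with parabolic orbifold and no periodic critical points. Homological factors remove the restriction on the critical points.

Recall that two Thurston maps $f$ and $g$ are \textit{Thurston equivalent} if $h_0f=gh_1$ for homeomorphisms $h_0,h_1$ that are isotopic relative to $P_f$. The \textit{signature} of $f$ is the list of values of $\nu_f$ on $P_f$, and it is invariant under this equivalence (\cite{BM}, Proposition 2.15).

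We use the known classification of Thurston maps with parabolic orbifold. Those without periodic critical points are Thurston equivalent to QOTEs (\cite{BM}, Propositions 3.5 and 3.6). The others are Thurston equivalent to $z^{\pm d}$ or $\pm C_d$ (\cite{BM}, Chapter 7). The rational ones are the Latt\`es maps and the M\"obius conjugates of $z^{\pm d}$ and $\pm C_d$ (see \cite{Mi}).

\begin{teo}\label{char}
For a Thurston map $f$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] the orbifold of $f$ is parabolic;
\item[(ii)] $f$ is Thurston equivalent to a homological factor of a self-covering of $T^2$;
\item[(iii)] $f$ is Thurston equivalent to a homological factor of a self-map of a closed connected manifold that is homotopic to a covering.
\end{itemize}
\end{teo}

\begin{proof}
A QOTE is a homological factor of a self-covering of $T^2$, and so are $z^{\pm d}$ and $\pm C_d$ by Section \ref{ex}. By the classification, (i) implies (ii). Condition (ii) is a special case of (iii). Finally, (iii) implies (i) by Theorem \ref{main} and the invariance of the signature.
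\end{proof}

We do not claim that Thurston equivalence can always be omitted in Theorem \ref{char}, but it can in two cases.

\begin{clly}
Let $f:S^2\to S^2$ be an orientation preserving branched covering of degree $d\geq2$.
\begin{itemize}
\item[(a)] If $f$ is rational, it is a homological factor of some map as in Theorem \ref{main} if and only if it is a Latt\`es map or is M\"obius conjugate to $z^{\pm d}$ or $\pm C_d$.
\item[(b)] If $f$ has no periodic critical points, it is a homological factor of some map as in Theorem \ref{main} if and only if it is a QOTE.
\end{itemize}
\end{clly}

\begin{proof}
Latt\`es maps are QOTEs, so (a) follows from Theorem \ref{main}, the classification and Section \ref{ex}.

In (b) only one implication needs proof. If $f$ is a homological factor, then $\mathcal O_f$ is parabolic by Theorem \ref{main}. So $\nu_f$ is finite and $\nu_f(f(x))=\deg(f,x)\nu_f(x)$ for all $x$ (\cite{BM}, Propositions 2.9 and 2.14). The rest is standard. The map $f$ is a self-covering of the Euclidean orbifold $\mathcal O_f=\R^2/\Gamma$, where $\Gamma$ is an orientation preserving crystallographic group. It therefore lifts to a homeomorphism $\widetilde f$ of $\R^2$ with $\widetilde f\,\Gamma\widetilde f^{-1}\subset\Gamma$. The nontrivial translations are exactly the elements of infinite order in $\Gamma$, so this conjugation sends the translation subgroup $\Lambda$ into itself. Hence $\widetilde f$ descends to a self-covering of the torus $\R^2/\Lambda$, which the branched covering $\R^2/\Lambda\to\R^2/\Gamma$ semiconjugates to $f$.
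\end{proof}

\end{document}
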